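\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\om}{\omega}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\es}{\,\lrcorner\,}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Ker}{\mathrm{Ker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A second derivative test for homogeneous LCK manifolds]{A second derivative test for homogeneous locally conformally K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moroianu and Ornea proved that a compact homogeneous locally conformally K\"ahler manifold $G/H$ is Vaisman if the center of $G$ has dimension at least $2$. The hypothesis on the center was later shown to be unnecessary. We give a short proof of the general statement, which uses only Cartan's formula and the second derivative test at the maximum of one function. The bound on the dimension of the center and the description of $G/H$ as a mapping torus follow from the same computation.
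\end{abstract}

\maketitle

\section{Introduction}

A Hermitian manifold is locally conformally K\"ahler (LCK) when its fundamental form satisfies $d\om=\theta\wedge\om$ with $\theta$ a closed one-form, the Lee form; a general reference is \cite{do}. It is called Vaisman when $\theta$ is non-zero and parallel. The standard example is the Hopf manifold $(\CM^n\setminus\{0\})/(z\sim 2z)$ with the metric $|z|^{-2}|dz|^2$, on which $S^1\times \mathrm{U}(n)$ acts transitively by holomorphic isometries.

Consider a non-K\"ahler LCK manifold $M=G/H$ which is homogeneous under a compact group $G$. Moroianu and Ornea \cite{mo} showed that the center of $G$ has dimension at most $2$, and that in the case of equality $M$ is Vaisman and is a mapping torus with homogeneous Sasakian fibre. They pass to a circle quotient of $M$, then to a K\"ahler hypersurface of that quotient, and apply the classification of compact homogeneous K\"ahler manifolds.

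It is now known that $M$ is Vaisman whatever the center. This was announced by Hasegawa and Kamishima, see \cite{hk}, and a complete proof was given by Gauduchon, Moroianu and Ornea \cite{gmo}. The latter computes the rank of the Lie algebra of invariant vector fields, deduces that this algebra is $\RM^2$ or $\mathfrak{u}(2)$, and then determines all the compatible complex structures on $\mathfrak{u}(2)$. An extension to reductive groups appears in \cite{achk}. Ornea and Verbitsky \cite{ov} derive the result from an existence theorem for LCK potentials and a criterion for a metric with potential to be Vaisman. Lauret \cite{la} treats it by means of Tits fibrations and root systems. When the center has dimension $2$, one can also observe that the Lee field is holomorphic and of constant length, and apply the main theorem of \cite{mmo}, which rests on a Bochner-type formula.

In this note we prove the general result without ranks, roots, potentials or Laplacians, and without distinguishing cases. From Lie theory the proof takes only the splitting $\g=\z\oplus[\g,\g]$ of a compact Lie algebra into its center and its derived algebra.

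Here is the idea. There is a central Killing field $\eta$ with $\theta(\eta)=1$, which we normalize to have unit length. Let $\theta_0$ be the component of $\theta$ orthogonal to $\eta$ and $J\eta$. For a non-zero $X\in\g$ with $\theta(X)=0$, consider the function $f=g(J\eta,X)$. At each critical point of $f$, its second derivative along $J\eta$ turns out to be $f|\theta_0|^2$. Taking a positive maximum gives $\theta_0=0$, and it follows at once that the Lee field is Killing.

Several ingredients come from earlier work. Lemma \ref{eta} is in \cite{mo}, where it is credited to Gauduchon. The identity \eqref{omega} appears in \cite{gmo} and \cite{hk}. Functions of the same kind as $f$ are examined at their extrema in \cite[Lemma 3.3]{mo}, to first order, in order to bound the center. The reduction of the theorem to the vanishing of $\theta_0$ is essentially Case~1 of \cite{gmo}. The contribution of this note is the second order argument of Proposition \ref{key}, which replaces both the rank computation and the analysis of $\mathfrak{u}(2)$ in \cite{gmo}.

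\section{Preliminaries}

Let $(M,g,J)$ be a connected Hermitian manifold of complex dimension at least $2$, and let $\om:=g(J\cdot,\cdot)$. We write $X^\flat:=g(X,\cdot)$, denote the inverse of $\flat$ by $\sharp$, and let $J$ act on one-forms by $J\alpha:=-\alpha\circ J$. Thus
$$X\es\om=(JX)^\flat=JX^\flat .$$

A vector field $X$ is {\em holomorphic} if $\Lie_XJ=0$. In this case $\Lie_X$ commutes with the action of $J$ on one-forms, and $X$ is Killing if and only if $\Lie_X\om=0$. The integrability of $J$ is expressed by $\Lie_{JX}J=J\Lie_XJ$, so $JX$ is holomorphic whenever $X$ is.

The manifold is {\em LCK} if\footnote{In \cite{mo} the convention is $d\om=-2\theta\wedge\om$. The constant factor affects none of the results.}
$$d\om=\theta\wedge\om,\qquad d\theta=0 .$$
The form $\theta$ is determined by $\om$, and does not change when $g$ is multiplied by a positive constant. Since $\theta$ is closed, $\nabla\theta$ is symmetric, so $\Lie_{\theta^\sharp}g=2\nabla\theta$. Hence, if $\theta\neq0$, the manifold is Vaisman exactly when the Lee field $\theta^\sharp$ is Killing.

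A Riemannian manifold $(W,g_W)$ is {\em Sasakian} when its cone $dr^2+r^2g_W$ is endowed with a compatible K\"ahler structure.

\section{Homogeneous LCK manifolds}

From now on $M$ is an LCK manifold with $\theta\neq0$, on which a compact connected Lie group $G$ acts effectively and transitively by holomorphic isometries. Then $G$ also preserves $\om$ and $\theta$. We regard the elements of its Lie algebra $\g$ as holomorphic Killing fields on $M$, and denote by $\z$ the center of $\g$.

The elements of $\z$ are $G$-invariant vector fields. We shall use freely that $G$-invariant functions are constant, and that $G$-invariant vector fields commute with $\g$.

\begin{lemma}\label{eta}
The function $\theta(X)$ is constant for each $X\in\g$, and is zero for $X\in[\g,\g]$. Moreover, $\theta(\eta)=1$ for some $\eta\in\z$.
\end{lemma}

\begin{proof}
For $X,Y\in\g$ we have $d(\theta(X))=\Lie_X\theta=0$, and then $\theta([X,Y])=X(\theta(Y))=0$. By transitivity, $\theta$ does not vanish on $\g=\z\oplus[\g,\g]$, so it does not vanish on $\z$.
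\end{proof}

Fix such an $\eta$ and multiply $g$ by a constant so that $|\eta|=1$. Set
$$V:=J\eta,\qquad \beta:=V^\flat=\eta\es\om,\qquad \kk:=\{X\in\g\ |\ \theta(X)=0\}.$$
The field $V$ is holomorphic and $G$-invariant, but we do not yet know that it is Killing. As $\eta$ and $V$ are orthonormal, we can write
\begin{equation}\label{dec}
\theta=\eta^\flat+c\beta+\theta_0,\qquad \theta_0(\eta)=\theta_0(V)=0,
\end{equation}
where $c=\theta(V)$ is constant and $\theta_0$ is $G$-invariant. By Cartan's formula, the equation $\Lie_\eta\om=0$ reads
\begin{equation}\label{omega}
\om=\theta\wedge\beta-d\beta .
\end{equation}

\begin{lemma}\label{two}
We have
\begin{equation}\label{lv}
\Lie_V\beta=-\theta_0,
\end{equation}
and for every $X\in\kk$ the function $f:=\beta(X)$ satisfies
\begin{equation}\label{df}
df=f\theta+JX^\flat .
\end{equation}
In particular, $X=fJ\theta^\sharp$ at the critical points of $f$.
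\end{lemma}

\begin{proof}
For any vector field $Y$, Cartan's formula and \eqref{omega} give
$$\Lie_Y\beta=d(\beta(Y))+\theta(Y)\beta-\beta(Y)\theta-JY^\flat .$$
For $Y=V$ the right hand side is $c\beta-\theta+\eta^\flat=-\theta_0$. For $Y=X\in\kk$ the left hand side is zero and $\theta(X)=0$, which gives \eqref{df}.
\end{proof}

\begin{corollary}\label{center}
$\z\cap\kk\subset\RM J\theta^\sharp$. Hence $\dim\z\leq2$, and $J\theta^\sharp\in\z$ if $\dim\z=2$.
\end{corollary}

\begin{proof}
If $X\in\z\cap\kk$, then $f=\beta(X)$ is constant, so $X=fJ\theta^\sharp$ everywhere. Moreover, $\z\cap\kk$ is a hyperplane in $\z$.
\end{proof}

The next statement is the heart of the proof.

\begin{proposition}\label{key}
$\theta_0=0$.
\end{proposition}

\begin{proof}
Choose a non-zero $X\in\kk$, which is possible as $\dim\kk\geq\dim M-1$. By \eqref{df}, the function $f=\beta(X)$ is not identically zero. Changing the sign of $X$ if necessary, we may assume that $f$ attains a positive maximum, at a point $x$.

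We differentiate $f$ twice along $V$. First, \eqref{df} gives
$$V(f)=cf+\eta^\flat(X).$$
Since $V$ is holomorphic and $\eta^\flat=-J\beta$, equation \eqref{lv} shows that $\Lie_V\eta^\flat=J\theta_0$. As $[V,X]=0$, we obtain
$$V(V(f))=cV(f)+(J\theta_0)(X).$$
At the point $x$ we have $V(f)=0$ and $X=fJ\theta^\sharp$, so there
$$0\geq V(V(f))=f\,g(J\theta_0,J\theta)=f\,|\theta_0|^2 .$$
Thus $\theta_0$ vanishes at $x$, and hence everywhere, being $G$-invariant.
\end{proof}

We can now prove \cite[Theorem 3.10]{mo}, in the stronger form \cite[Theorem 1]{gmo} which makes no assumption on the center.

\begin{theorem}\label{main}
Every compact homogeneous LCK manifold $M=G/H$ with non-zero Lee form is Vaisman. In particular, this holds when $\dim\z\geq2$.
\end{theorem}

\begin{proof}
By \eqref{lv} and Proposition \ref{key} we have $\Lie_V\beta=0$. Also $\Lie_V\theta=dc=0$, so $\Lie_V\om=0$ by \eqref{omega}. Since $V$ is holomorphic, it is Killing. By \eqref{dec}, $\theta^\sharp=\eta+cV$ is then Killing too, that is, $\nabla\theta=0$.
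\end{proof}

\begin{remark}
Under the hypothesis $\dim\z\geq2$ of \cite{mo}, first derivatives suffice and Proposition \ref{key} can be bypassed. By Corollary \ref{center}, the field $T:=\theta^\sharp$ is holomorphic. As $|\theta|$ is constant, $\Lie_T\theta=0$, and so $\Lie_T(J\theta)=0$. Therefore the form
$$h:=\Lie_T\om=d(J\theta)-\theta\wedge J\theta+|\theta|^2\om$$
satisfies $\Lie_Th=|\theta|^2h$. This identity is a special case of a computation in \cite{mmo}. For $X,Y\in\g$, the function $u:=h(X,Y)$ then satisfies $T(u)=|\theta|^2u$, because $T$ commutes with $\g$. So $u$ vanishes at its maximum and at its minimum. Hence $h=0$ and $T$ is Killing.
\end{remark}

The mapping torus description stated in \cite{mo} can be recovered from Lemma \ref{two}, without appeal to the structure theory of compact Vaisman manifolds.

\begin{corollary}
After a constant rescaling, $M$ is isometric to the mapping torus of an isometry of a compact homogeneous Sasakian manifold.
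\end{corollary}

\begin{proof}
Let $S:=[G,G]$. This is a compact connected normal subgroup of $G$, and its Lie algebra $[\g,\g]\subset\kk$ is non-zero because $\dim\g\geq4>\dim\z$. Take a non-zero $X\in[\g,\g]$. At a non-zero extremum of $\beta(X)$, Lemma \ref{two} shows that $J\theta^\sharp$ is tangent to the $S$-orbit. By $G$-invariance, the same holds at every point. Now $\kk=[\g,\g]\oplus(\z\cap\kk)$ spans $\Ker\,\theta$ at every point, and $\z\cap\kk\subset\RM J\theta^\sharp$. Hence the $S$-orbits are the leaves of $\Ker\,\theta$. Fix one of them, $W$, with its induced metric $g_W$.

Rescale so that $|\theta|=2$, and let $\varphi_t$ be the flow of the unit parallel field $\frac12\theta^\sharp$. It consists of isometries which commute with $G$ and thus permute the leaves. The map
$$\Phi:(\RM\times W,\ dt^2+g_W)\to M,\qquad \Phi(t,w):=\varphi_t(w),$$
is a local isometry from a complete manifold, hence a covering. The group $\Gamma:=\{t\ |\ \varphi_t(W)=W\}$ is discrete, since $\Gamma\times W=\Phi^{-1}(W)$ is a hypersurface. It is non-trivial, since otherwise $\Phi$ would be a diffeomorphism onto the compact manifold $M$. So $\Gamma=\ell\ZM$ with $\ell>0$, and $M$ is the mapping torus of $\varphi_\ell|_W$.

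Finally $\Phi^*\theta=2dt$, so $e^{-2t}\Phi^*\om$ is closed. With $r=e^{-t}$, this says that the cone metric $e^{-2t}(dt^2+g_W)=dr^2+r^2g_W$ is K\"ahler for $\Phi^*J$. Thus $W$ is Sasakian, and $S$ acts transitively on $W$ preserving this structure.
\end{proof}

We note in closing that the existence of the maximum in Proposition \ref{key} is essential. Some non-compact reductive Lie groups of dimension four carry left-invariant LCK structures which are not Vaisman \cite{achk}.

\end{document}
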